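# Ice quiver mutation by matching paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that mutation of an ice quiver with potential induces a derived equivalence of complete relative Ginzburg algebras, compatible with the Ginzburg functors. We give an elementary proof. One small table of paths determines the kernel and image of the Keller–Yang homomorphism: the kernel is acyclic, and the image has a contractible complement. The same table handles mutation at a frozen source. The only theorem we use without proof is the standard Morita criterion for dg algebras.

## 1. Statements

### 1.1 Definitions

Let $k$ be any field. Paths compose from right to left, modules are right modules, and $\mathsf s,\mathsf t$ denote source and target. Path algebras are completed in each degree, and $\mathfrak m$ is the arrow ideal. Maps between them are continuous, and "basis" means topological basis. For a possibly non-unital dg algebra map $g:A\to B$, put $g^*=-\otimes^{\mathbf L}_A g(1)B$.

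An *ice quiver with potential* $(Q,F,W)$ consists of a finite quiver $Q$, a *frozen* subquiver $F$, and a series $W$ of cycles taken up to rotation. These cycles have length at least 2, and at least 3 if they contain a loop. The cyclic derivative $\partial_\gamma$ sends a cycle to the sum of $w'w$ over its factorizations $w\gamma w'$. One has $\sum_\gamma[\gamma,\partial_\gamma W]=0$.

The *relative Ginzburg algebra* $\Gamma$ is the path algebra on:

- the arrows of $Q$, in degree $0$;
- an opposite arrow $\bar\gamma$ of degree $-1$ for each unfrozen arrow $\gamma$;
- a loop $t_u$ of degree $-2$ at each unfrozen vertex $u$.

Its differential is
$$d\bar\gamma=\partial_\gamma W,\qquad dt_u=\omega_u,\qquad\text{where }\ \omega_u=e_u\sum_{\gamma\notin F_1}[\gamma,\bar\gamma]\,e_u .$$
Put $\Gamma_u=e_u\Gamma$ and $e_F=\sum_{u\in F_0}e_u$.

The *derived preprojective algebra* $\Pi=\Pi_2(F)$ is the path algebra on the arrows $\gamma$ of $F$, opposite arrows $\tilde\gamma$ of degree $0$, and loops $r_u$ of degree $-1$ for $u\in F_0$. Here $dr_u=e_u\sum_{\gamma\in F_1}[\gamma,\tilde\gamma]e_u$. The *Ginzburg functor* is the dg algebra map
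$$G:\Pi\to\Gamma,\qquad \gamma\mapsto\gamma,\quad \tilde\gamma\mapsto-\partial_\gamma W,\quad r_u\mapsto\omega_u .$$

We use two kinds of isomorphisms of derived preprojective algebras. Each fixes the generators not mentioned.

- If an arrow $\gamma$ of $F$ is replaced by an opposite arrow $\delta$, the *reversal* is $\gamma\mapsto\tilde\delta$, $\tilde\gamma\mapsto-\delta$.
- For a potential $V$ on $F$, the *shear* by $V$ is $\tilde\gamma\mapsto\tilde\gamma-\partial_\gamma V$.

**Premutation.** Fix a vertex $v$ lying on no loop or 2-cycle. Assume that $v$ is unfrozen or is a *frozen source*. The latter means that $v$ and all arrows out of $v$ are frozen, and all arrows into $v$ are unfrozen.

The premutation $(Q',F',W')$ has a new unfrozen arrow $[\beta\alpha]$ for each arrow $\alpha$ into $v$ and each arrow $\beta$ out of $v$. These $\alpha,\beta$ are replaced by opposite arrows $\alpha^*,\beta^*$ with the same frozen status. The potential is
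$$W'=[W]+\sum_{\alpha,\beta}[\beta\alpha]\alpha^*\beta^*,$$
where $[W]$ is $W$ with each passage $\beta\alpha$ through $v$ replaced by $[\beta\alpha]$. Write $\Gamma',\Pi',G'$ for the associated data.

**Reduction.** A triple is *reduced* if every term of its potential has length at least 3 and contains an unfrozen arrow. Pressland [P, §3] reduces a triple by the following moves.

- **(R1)** Apply a *right equivalence*: an isomorphism of path algebras that fixes the vertices and matches the frozen subalgebras and the potentials.
- **(R2)** If $W=\alpha\beta+W_0$, with $\alpha,\beta$ unfrozen and absent from $W_0$, delete $\alpha,\beta$ and keep $W_0$.
- **(R3)** If $W=\alpha\beta+W_0$, with $\alpha$ unfrozen and with $\beta$ frozen and absent from $W_0$, delete $\beta$, freeze $\alpha$, and keep $W_0$.
- **(R4)** If $W=W_0+V$, with $V$ a potential on $F$, discard $V$.

By a *reduction* we mean any reduced triple obtained by finitely many of these moves. This includes every representative of Pressland's right equivalence class. The *mutation* is the reduction of the premutation.

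### 1.2 The theorems

**Theorem A** (Wu [W, Theorem 1.1]). *Let $v$ be unfrozen.*

**(a)** *There is a triangle equivalence $\Phi:\mathcal D(\Gamma')\to\mathcal D(\Gamma)$ with $\Phi(\Gamma'_u)=\Gamma_u$ for $u\ne v$ and*
$$\Phi(\Gamma'_v)=\operatorname{Cone}\Big(\Gamma_v\xrightarrow{(\beta)}\bigoplus_{\mathsf s(\beta)=v}\Gamma_{\mathsf t(\beta)}\Big).$$
*It restricts to equivalences of the perfect categories $\operatorname{per}$ and of the categories $\operatorname{pvd}$ of modules with finite-dimensional total cohomology.*

**(b)** *Let $\Gamma^{\rm red}$ belong to a reduction of $(Q,F,W)$, and let $\Gamma'',G''$ belong to a reduction $(Q'',F'',W'')$ of the premutation. The reductions give quasi-isomorphisms $\rho:\Gamma\to\Gamma^{\rm red}$ and $\rho':\Gamma'\to\Gamma''$. Hence*
$$\Phi^{\rm red}=\rho^*\,\Phi\,(\rho'^*)^{-1}:\mathcal D(\Gamma'')\to\mathcal D(\Gamma^{\rm red})$$
*is a triangle equivalence. It too restricts to $\operatorname{per}$ and $\operatorname{pvd}$.*

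**(c)** *The functors $\Phi\circ G'^*$ and $G^*$ agree: they are given by the same bimodule.*

**(d)** *The reduction determines an isomorphism $\kappa:\Pi_2(F)\to\Pi_2(F'')$. With $\mathrm{can}=\kappa^*$, we have*
$$\Phi^{\rm red}\circ G''^*\cong(\rho G)^*\circ\mathrm{can}^{-1}.$$
*The reduction can be carried out so that $\kappa$ is a composite of reversals, followed by the shear by the discarded frozen terms, if there are any.*

**Theorem B** (Wu [W, Theorem 1.2]). *Let $v$ be a frozen source, and let $S$ be the simple $\Pi$-module at $v$. There is an equivalence $\Psi:\mathcal D(\Gamma')\to\mathcal D(\Gamma)$ with all the properties in* (a), *and*
$$\Psi\circ G'^*\cong G^*\circ t_S^{-1}\circ\mathrm{can}.$$
*Here $\mathrm{can}$ is induced by the reversal $\Pi'\to\Pi$, and $t_S$ is the spherical twist $X\mapsto\operatorname{Cone}(\operatorname{RHom}(S,X)\otimes_kS\to X)$.*

Two points in the wording of [W] need care. First, the "canonical isomorphism" in (d) is not specified there, and §4.2 shows that the shear cannot always be omitted. Second, the triangle given there for $t_S^{-1}(X)$ needs a finiteness condition on $X$. Section 5 gives the form that holds for all $X$.

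### 1.3 Earlier proofs, and what is new

For $F=\varnothing$, Theorem A is due to Keller and Yang [KY]. They construct an explicit bimodule, and their proof that it is invertible passes through resolutions of the simple modules. Keller [K2, §7.6] gave a second proof using deformed Calabi–Yau completions.

Oppermann [O] gave a combinatorial proof for uncompleted algebras, as a case of a general rule for silting mutation. It builds a larger auxiliary dg quiver, identifies it with an endomorphism algebra, and then cancels the surplus arrows.

For ice quivers, the only proof I know of the full statement is Wu's. It adapts Yeung's relative Calabi–Yau completions [Y] to pseudocompact algebras, proves their Morita invariance, and computes the completion of a tilted algebra.

We use the bimodule $T$ and the homomorphism $f:\Gamma'\to\operatorname{End}_\Gamma(T)$ of [KY], up to conventions. The new step is the following exact description, which holds in both the unfrozen and the frozen case.

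**Theorem C.** *The kernel of $f$ is the closed ideal generated by the arrows $\overline{[\beta\alpha]}$ and their differentials, and it is acyclic. The image of $f$ has a contractible complement in the complex $\operatorname{End}_\Gamma(T)$.*

The proof is a bijection between two sets of paths. It needs no Calabi–Yau property, Hochschild homology, pseudocompact derived categories, resolutions of simples, or auxiliary mutated quiver. It also does not need the assumption, made in [W, §5.2], that some arrow starts at $v$.

We use the following standard fact.

**Morita criterion** [K1, §§4.2, 6.1]. Let $T$ be a dg $\Lambda$–$A$-bimodule. Suppose that $T$ is cofibrant over $A$, that the thick subcategory it generates is $\operatorname{per}A$, and that $\Lambda\to\operatorname{End}_A(T)$ is a quasi-isomorphism. Then $-\otimes^{\mathbf L}_\Lambda T$ is an equivalence. In particular, $g^*$ is an equivalence for every quasi-isomorphism $g$.

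Such an equivalence preserves $\operatorname{per}$, which consists of the compact objects [K1, §5]. It also preserves $\operatorname{pvd}$, which consists of the $X$ such that $\bigoplus_n\operatorname{Hom}(P,\Sigma^nX)$ is finite-dimensional for every compact $P$. So the assertions about $\operatorname{per}$ and $\operatorname{pvd}$ need no separate proof.

## 2. Two lemmas

The first lemma is a form of the familiar cancellation of generators; compare [KY, Lemma 2.10] and [O].

**Lemma 1.** *Let $A$ be the path algebra of a finite graded quiver, with a continuous differential. Let $U$ be a set of arrows with $dz=\pm\ell_z+m_z$ for $z\in U$, where $\ell_z$ is a nontrivial path. Assume:*

1. *The paths $z,\ell_z$ $(z\in U)$ are distinct, and different occurrences of them in a path never share an arrow.*
2. *Each $m_z$ lies in $\mathfrak m$ and involves no arrow of any $\ell_{z'}$.*

*Then the closed ideal $K$ generated by all $z,dz$ is acyclic. The* normal *paths, those containing no $z$ and no $\ell_z$, form a basis of $\bar A=A/K$.*

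*Proof.* Each path factors uniquely as $w_0s_1w_1\cdots s_nw_n$, with each $w_h$ normal and each $s_h$ equal to some $z$ or $\ell_z$. Replacing every factor $\ell_z$ by $dz$ gives another basis of $A$. Indeed, by (2) the substitution $\ell_z\mapsto\ell_z\pm m_z$ creates no new occurrence of any $\ell_{z'}$, so it is inverted by $\ell_z\mapsto\ell_z\mp m_z$.

Let $K_n$ be the closed span of the new basis elements with at least $n$ factors $z$ or $dz$. In a product of two basis elements, only the product of the two adjacent normal paths needs re-expanding. Hence $K_mK_n\subset K_{m+n}$, and $K_n$ is the closure of $K^n$, a dg ideal.

Let $Z$ be the contractible complex spanned by the $z$ and $dz$. Multiplication gives a chain map
$$\bar A\,\hat\otimes\,(Z\,\hat\otimes\,\bar A)^{\hat\otimes n}\longrightarrow K_n/K_{n+1},$$
with tensor products over the span of the vertices. It is bijective on bases, so $K_n/K_{n+1}$ is acyclic for $n\geq1$.

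Thus a cycle in $K_n$ is the boundary of an element of $K_n$ plus a cycle in $K_{n+1}$. Iterate this. The resulting series converges because $K_n\subset\mathfrak m^n$. ∎

For the second lemma, let $A$ be a dg algebra with complementary closed idempotents $e,e_v$. Let $Y$ be a finite sum of summands of $eA$, and let $C$ be the cone of a morphism $b:e_vA\to Y$. The structure maps
$$i:Y\to C,\qquad q:C\to Y,\qquad j:e_vA\to C,\qquad p:C\to e_vA$$
have degrees $0,0,-1,1$. They satisfy
$$qi=1,\quad pj=1,\quad qj=0,\quad pi=0,\quad iq+jp=1,$$
$$di=0,\quad dp=0,\quad dj=ib,\quad dq=-bp .$$
Put $T=eA\oplus C$ and $H=\operatorname{Hom}_A(Y,T)$. From now on, Hom and End denote complexes.

**Lemma 2.** *Let $f:\Lambda\to\operatorname{End}_A(T)$ be a dg algebra map sending complementary closed idempotents $e,e_v\in\Lambda$ to the projections onto $eA$ and $C$. Suppose these two maps are bijective:*
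$$\Lambda e\to\operatorname{Hom}(eA,T),\qquad\lambda\mapsto f(\lambda),\tag{i}$$
$$\Lambda e_v\oplus H\to\operatorname{Hom}(e_vA,T),\qquad(\lambda,\nu)\mapsto f(\lambda)j+\nu b.\tag{ii}$$
*Then $f$ is injective, its image has the contractible complement $Hq\oplus H\,dq$, and $-\otimes^{\mathbf L}_\Lambda T$ is an equivalence.*

*Proof.* We have $\operatorname{End}(T)=\operatorname{Hom}(eA,T)\oplus\operatorname{Hom}(C,T)$, and (i) accounts for the first summand.

A map $g:C\to T$ is the same as a pair $(gi,gj)$. For $g=f(\lambda)+\mu q+\nu bp$, with $\lambda\in\Lambda e_v$ and $\mu,\nu\in H$, this pair is
$$(f(\lambda)i+\mu,\ f(\lambda)j+\nu b).$$
By (ii), every pair arises from exactly one triple $(\lambda,\mu,\nu)$. So, as complexes,
$$\operatorname{End}(T)\cong\Lambda\oplus\big(H\otimes_k(kq\oplus k\,dq)\big),$$
and the second summand is contractible.

Finally, $T$ is cofibrant and perfect. The thick subcategory it generates contains $eA$, $Y$ and $C$, hence also $e_vA$. The Morita criterion applies. ∎

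## 3. Premutation

We treat both kinds of vertex together. If $v$ is a frozen source, the symbols $\bar b,t,\overline{b^*},t',y$ below do not exist, and they and the formulas for them are to be omitted.

### 3.1 The homomorphism

Let $a$ be the row of arrows $\alpha$ of $Q$ into $v$, and $b$ the column of arrows $\beta$ out of $v$. Let $c$ be the matrix $([\beta\alpha])_{\beta,\alpha}$. A bar or a star acts on the entries and transposes the shape. Write $t$ and $t'$ for the loops at $v$ in $\Gamma$ and $\Gamma'$.

Put $M'=(\partial_{[\beta\alpha]}[W])_{\alpha,\beta}$, and let $M$ result from $M'$ by substituting $c=ba$. Their entries lie in $\mathfrak m$, since $v$ is on no 2-cycle. We have $\partial_aW=Mb$ and $\partial_bW=aM$. Therefore
$$d\bar a=Mb,\qquad d\bar b=aM,\qquad dt=a\bar a-\bar bb$$
in $\Gamma$, while in $\Gamma'$
$$d\bar c=a^*b^*+M',\qquad d\overline{a^*}=b^*c,\qquad d\overline{b^*}=ca^*,\qquad dt'=b^*\overline{b^*}-\overline{a^*}a^* .$$
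Call the generators of $\Gamma$ not incident with $v$ *old*. They are also the remaining generators of $\Gamma'$.

Use the notation of Lemma 2 with $A=\Gamma$, $e=1-e_v$ and $Y=\bigoplus_\beta\Gamma_{\mathsf t(\beta)}$. Paths act by left multiplication. Define two maps out of $C$:
$$x=-(Mq+\bar ap),\qquad y=-(\bar bq+tp).$$
Then
$$dx=Mbp-Mbp=0,\qquad dy=-\big(aMq+\bar bbp+(a\bar a-\bar bb)p\big)=ax,$$
and
$$xi=-M,\qquad xj=-\bar a,\qquad yi=-\bar b,\qquad yj=-t.\tag{1}$$

Define $f:\Gamma'\to\operatorname{End}_\Gamma(T)$ as follows. It sends $e_v$ to $1_C$, fixes the other vertices and the old generators, and sends
$$a^*\mapsto x,\quad b^*\mapsto i,\quad c\mapsto ba,\quad \bar c\mapsto0,\quad \overline{a^*}\mapsto ja,\quad \overline{b^*}\mapsto by,\quad t'\mapsto jy .$$
Every arrow other than a $\beta^*$ goes to a matrix with entries in $\mathfrak m$, and two arrows $\beta^*$ are never consecutive. So $f$ extends to the completion.

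To see that $f$ commutes with $d$, first note that $x$, $i$ and $ba$ are closed, and that
$$f(d\bar c)=xi+M=0,\qquad d(ja)=iba,\qquad d(by)=bax,\qquad d(jy)=iby-jax .$$
The last three expressions are $f(d\overline{a^*})$, $f(d\overline{b^*})$ and $f(dt')$.

For the old generators it suffices to show that
$$f(\partial_\gamma W')=\partial_\gamma W,\qquad f(\omega'_u)=\omega_u\tag{2}$$
for all arrows $\gamma$ of $Q$ not incident with $v$ and all vertices $u\neq v$, frozen or not. The first identity follows from $f(c)=ba$. For the second, $f$ kills the terms containing $\bar c$. By (1), it sends the terms $\alpha^*\overline{\alpha^*}$ and $-\overline{\beta^*}\beta^*$ of $\omega_u'$ to the terms $-\bar\alpha\alpha$ and $\beta\bar\beta$ of $\omega_u$.

### 3.2 Matching paths: proof of Theorem C

Apply Lemma 1 to the entries of $d\bar c=a^*b^*+M'$. The closed ideal $K$ generated by the entries of $\bar c$ and $d\bar c$ is acyclic, and $f$ kills it. The quotient $\Lambda=\Gamma'/K$ has as a basis the normal paths, those containing no entry of $\bar c$ or of $a^*b^*$. We check (i) and (ii) of Lemma 2 for $\Lambda$.

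Regard $j$ and the components $i_\beta$ of $i$ as arrows from $v$ and from $\mathsf t(\beta)$ to a new sink $\bullet$, adjoined to the quiver of $\Gamma$. Then $\operatorname{Hom}(\Gamma,T)=T$ has as a basis the paths that start in $Q_0$ and do not end at $v$. Call them *words*.

Cut each word, and each normal path of $\Gamma'$, wherever it passes through a vertex other than $v$. Normality is a condition on each piece separately. Apart from old generators, the possible pieces are the entries of the following matrices, with $n\ge0$.

- **Words.** The pieces are $i$, $sa$ and $s\bar b$, where $s$ is $\bar at^n$, $bt^n$ or $jt^n$. A word starting at $v$ has initial piece $s$.
- **Normal paths.** The pieces are $c$, $s'\overline{a^*}$ and $s'b^*$, with $a^*b^*$ excluded, where $s'$ is $a^*t'^n$, $\overline{b^*}t'^n$ or $t'^n$. A path starting at $v$ has initial piece $s'$.

By (1), their images are, up to sign:

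| $s'$ | $f(s')j$ | $f(s'\overline{a^*})$ | $f(s'b^*)$, $n\geq1$ | $f(s'b^*)$, $n=0$ |
|---|---|---|---|---|
| $a^*t'^n$ | $\bar at^n$ | $\bar at^na$ | $\bar at^{n-1}\bar b$ | excluded |
| $\overline{b^*}t'^n$ | $bt^{n+1}$ | $bt^{n+1}a$ | $bt^n\bar b$ | $b\bar b$ |
| $t'^n$ | $jt^n$ | $jt^na$ | $jt^{n-1}\bar b$ | $i$ |

For example, $f(a^*t'^n)j=x(jy)^nj=(xj)(yj)^n=\pm\bar at^n$. For a frozen source, keep only the first and third rows, with $n=0$.

In both cases, *every listed piece of a word occurs exactly once in the table, except for $ba$ and $b$, which do not occur*.

Since $ba=f(c)$, the map $f$ matches the pieces that start away from $v$ bijectively, up to sign. It preserves endpoints, with terminal vertex $v$ corresponding to $\bullet$. So it matches the normal paths starting away from $v$ with the words starting away from $v$. This is (i).

Likewise, $w\mapsto f(w)j$ matches the normal paths starting at $v$ with the words starting at $v$ whose initial piece is not a single arrow $\beta$. The remaining words starting at $v$ are the $w\beta$, where $w$ is any word starting at $\mathsf t(\beta)$. They are the images of the basis of $H$ under $\nu\mapsto\nu b$. This is (ii).

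Lemma 2 now proves Theorem C. ∎

### 3.3 Proof of Theorem A(a) and (c)

The projection $\Gamma'\to\Lambda$ is a quasi-isomorphism. So, by Lemma 2, $-\otimes^{\mathbf L}_{\Gamma'}T$ is an equivalence. It sends $\Gamma'_u$ to $e_uT$, which is $\Gamma_u$ for $u\ne v$ and $C$ for $u=v$. Call it $\Phi$ if $v$ is unfrozen and $\Psi$ if $v$ is a frozen source. This proves (a) and the first assertion of Theorem B.

If $v$ is unfrozen, then $F'=F$, and (2) says that $fG'=G$ as maps into $e\Gamma e$. Hence $e_FT=e_F\Gamma$ as $\Pi$–$\Gamma$-bimodules. These bimodules define $\Phi G'^*$ and $G^*$, which proves (c). ∎

## 4. Reduction

### 4.1 Compatibility with the four moves

**Proposition 3.** *Suppose $(Q^\circ,F^\circ,W^\circ)$ is obtained from $(Q,F,W)$ by moves* (R1)–(R4). *The moves determine a quasi-isomorphism $\rho:\Gamma\to\Gamma^\circ$ and an isomorphism $\kappa:\Pi\to\Pi^\circ$ such that $\rho^*G^*\cong G^{\circ*}\kappa^*$.*

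*Proof.* We first replace $G$ by an inclusion. Let $\Gamma^+$ be the path algebra on $\gamma,\bar\gamma,t_u$ for *all* arrows and vertices of $Q$, together with the generators $\tilde\gamma,r_u$ of $\Pi$. Put $\tilde\gamma=0$ and $r_u=0$ for unfrozen $\gamma$ and $u$. Extend the differential of $\Pi$ by
$$d\bar\gamma=\partial_\gamma W+\tilde\gamma,\qquad dt_u=e_u\sum_{\gamma\in Q_1}[\gamma,\bar\gamma]e_u-r_u .$$
Then $d^2=0$, because $\sum[\gamma,\partial_\gamma W]=0$. (Up to signs, this is the presentation of Yeung's relative completion [Y]. We use only these formulas.)

Both $\Pi$ and $\Gamma$ are dg subalgebras of $\Gamma^+$. Cancel the $\bar\gamma$ and $t_u$ with $\gamma,u$ frozen by Lemma 1, taking $\tilde\gamma$ and $r_u$ as the paths $\ell$. This gives a quasi-isomorphism $\pi:\Gamma^+\to\Gamma$ that is the identity on $\Gamma$ and restricts to $G$ on $\Pi$. If $\iota:\Gamma\to\Gamma^+$ is the inclusion, then $\iota^*$ and $\pi^*$ are quasi-inverse.

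It now suffices to give, for each move, a quasi-isomorphism $\sigma:\Gamma^+\to\Gamma^{\circ+}$ that restricts to an isomorphism $\kappa:\Pi\to\Pi^\circ$. Indeed, $\rho=\pi^\circ\sigma\iota$ then satisfies $\rho^*\pi^*\cong(\pi^\circ\sigma)^*$. Precomposing with extension of scalars along $\Pi\subset\Gamma^+$ gives the claim.

**(R2)** Cancel $\bar\alpha$ and $\bar\beta$ by Lemma 1, using $d\bar\alpha=\beta$ and $d\bar\beta=\alpha$. The quotient is $\Gamma^{\circ+}$, and $\kappa$ is the identity.

**(R3)** Cancel $\bar\beta$ by Lemma 1, using $d\bar\beta=\tilde\beta+\alpha$. In the quotient, $\tilde\beta=-\alpha$. Rename $\beta$ as $\tilde\alpha$. Then $d\bar\alpha=\partial_\alpha W_0+\tilde\alpha$ and $[\beta,\tilde\beta]=[\alpha,\tilde\alpha]$. So the quotient is $\Gamma^{\circ+}$, and $\kappa$ is the reversal.

**(R4)** Let $\sigma$ send $\tilde\gamma$ to $\tilde\gamma-\partial_\gamma V$ and fix the other generators. This is a dg isomorphism, and $\kappa$ is the shear.

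**(R1)** We use the formula of [KY, Lemma 2.9]. Identify the two path algebras, so that each arrow $\delta$ of $Q^\circ$ is a series in the arrows $\gamma$ of $Q$. For a family $\xi=(\xi_\delta)$, with $\xi_\delta$ opposite in direction to $\delta$, put
$$J_\gamma(\xi)=\sum_\delta\ \sum_{w\gamma w'\text{ in }\delta}w'\xi_\delta w .$$
The inner sum runs over the occurrences of $\gamma$ in the series $\delta$, with their coefficients. Then
$$J_\gamma\big((\partial_\delta W)_\delta\big)=\partial_\gamma W,\qquad\sum_\gamma[\gamma,J_\gamma(\xi)]=\sum_\delta[\delta,\xi_\delta].$$
The first identity is the chain rule: each occurrence of $\gamma$ in $W$ lies inside an occurrence of some $\delta$. The second holds because the sum telescopes along each monomial of $\delta$.

Let $\sigma$ fix $\gamma,t_u,r_u$, and put $\sigma(\bar\gamma)=J_\gamma((\bar\delta)_\delta)$ and $\sigma(\tilde\gamma)=J_\gamma((\tilde\delta)_\delta)$. A frozen $\delta$ involves only frozen $\gamma$. So this respects the convention $\tilde\gamma=0$ for unfrozen $\gamma$, and it maps $\Pi$ into $\Pi^\circ$.

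The two identities say that $\sigma$ commutes with $d$. On $\mathfrak m/\mathfrak m^2$, it is given by the invertible linear changes of arrows for $Q$ and $F$, their transposes, and the identity on the $t_u,r_u$. Hence $\sigma$ and $\kappa$ are isomorphisms. If the right equivalence fixes the frozen arrows, then $\kappa$ is the identity. ∎

Proposition 3 gives Theorem A(b). Applied to the premutation, it gives $\rho'^*G'^*\cong G''^*\,\mathrm{can}$. Together with (c), this yields the formula in (d):
$$\Phi^{\rm red}\,G''^*\,\mathrm{can}\ \cong\ \rho^*\,\Phi\,G'^*\ \cong\ \rho^*G^*.$$

### 4.2 The form of can

To finish (d), we check that a triple can be reduced using only right equivalences that fix the frozen arrows, with (R4) used only at the end. This is the splitting argument of [DWZ, Theorem 4.6] and [P, Lemma 3.14], applied to one 2-cycle at a time.

Choose a quadratic term $\alpha\beta$ of $W$ with $\alpha$ unfrozen, taking $\beta$ unfrozen too whenever possible. Neither arrow is a loop. A linear substitution for $\alpha$ makes $\alpha\beta$ the only quadratic term containing $\beta$. Let $\alpha\beta'$ be the sum of the quadratic terms containing $\alpha$, so that $\beta'-\beta$ is a combination of other arrows.

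Using $\beta'$ as a variable in place of $\beta$, write
$$W=(\alpha+h)\beta'+W_1,\qquad h\in\mathfrak m^n,\quad \beta'\text{ absent from }W_1,$$
initially with $n=2$. In $h\beta'+W_1$, the arrow $\alpha$ occurs only in terms of length at least 3. So the substitution $\alpha\mapsto\alpha-h$ turns $W$ into $\alpha\beta'+W_1$ modulo $\mathfrak m^{n+2}$. This has the same form, with $n+1$ in place of $n$. The substitutions converge, and in the limit $W=\alpha\beta+W_0$ with $\beta$ absent from $W_0$.

If $\beta$ is frozen, apply (R3). Otherwise write $W_0=\alpha g+W_2$ with $\alpha$ absent from $W_2$, substitute $\beta\mapsto\beta-g$, and apply (R2). Each round deletes an arrow, so the process stops. Finally, discard the purely frozen part $V$ of the potential.

We substituted only for unfrozen arrows. By the proof of Proposition 3, $\kappa$ is therefore the composite of the reversals from (R3), followed by the shear by $V$. This completes the proof of Theorem A. ∎

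If $V=0$, then (d) holds with reversals alone. The same is true if one keeps $V$ in the potential, which changes neither $\Gamma''$ nor $\Phi^{\rm red}$. If $V$ is discarded, the shear can be necessary.

**Example.** Take $1\xrightarrow{\alpha}v\xrightarrow{\beta}2$, with two frozen arrows $\gamma,\delta:2\to1$ and $W=(\gamma+\delta)\beta\alpha$. Then $W'=(\gamma+\delta)c+c\alpha^*\beta^*$. Reduction deletes $\gamma$, freezes $c$, and discards $V=\delta c$. So $G''(\tilde\delta)=0$.

However, $G$ sends each of $\gamma,\delta,\tilde\gamma,\tilde\delta$ to a nonzero element of $H^0\Gamma$, namely $\gamma,\delta,-\beta\alpha,-\beta\alpha$. Suppose $\kappa$ merely permuted the arrows up to sign. Then one side of (d) would kill the morphism given by left multiplication by $\tilde\delta$, and the other would not.

## 5. Proof of Theorem B

The equivalence $\Psi$ was constructed in §3.3. It remains to compare it with the twist. We describe the twist by an ideal, as Mizuno and Yang [MY] do for acyclic quivers.

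Let $I\subset\Pi$ be the closed dg ideal spanned by all paths other than $e_v$, so that $S=\Pi/I$. Applying $\operatorname{RHom}_\Pi(-,X)$ to the bimodule sequence $0\to I\to\Pi\to S\to0$ shows that $t_S=\operatorname{RHom}_\Pi(I,-)$.

Since $v$ is a source of $F$, we have $dr_v=-\tilde bb$, and
$$e_vI=r_v\Pi\oplus\bigoplus_\beta\tilde\beta\,\Pi,\qquad Ie=\Pi e,\qquad Ie_v=\Pi r_v\oplus\bigoplus_\beta\Pi\beta,$$
where now $e=1-e_v\in\Pi$. The first equality identifies $e_vI$ with the cone of $b$ over $\Pi$, with $i=\tilde b$ and $j=-r_v$. The other two are conditions (i) and (ii) of Lemma 2 for the left action of $\Pi$ on $I=e\Pi\oplus e_vI$. So $-\otimes^{\mathbf L}_\Pi I$ is an equivalence. Being left adjoint to $t_S$, it is $t_S^{-1}$.

Extending scalars along $G$ turns this cone into $C$. We obtain an isomorphism of right dg $\Gamma$-modules
$$I\otimes_\Pi e_F\Gamma\cong e_FT.\tag{3}$$
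We check that (3) is left $\Pi'$-linear, where $\Pi'$ acts on $I$ through the reversal.

The reversal sends $b^*,\widetilde{b^*},r_v$ to $\tilde b,-b,r_v$. These act on $I$ by
$$i,\qquad -b\eta,\qquad -j\eta,$$
where $\eta=\tilde bq-r_vp$ is the inclusion $e_vI\to e_v\Pi$. Since $G(\tilde b)=-aM$ and $G(r_v)=a\bar a$, extension of scalars turns $\eta$ into $-aMq-a\bar ap=ax$. So the three actions become
$$i=f(b^*),\qquad -bax=f(-ca^*),\qquad -jax=f(-\overline{a^*}a^*).$$
These are $fG'(b^*)$, $fG'(\widetilde{b^*})$ and $fG'(r_v)$. For the other generators, linearity follows from (2).

As $I$ is cofibrant on the right, the two sides of (3) define $G^*\circ t_S^{-1}\circ\mathrm{can}$ and $\Psi\circ G'^*$. This proves Theorem B. ∎

**The triangle for $t_S^{-1}$.** For every $X\in\mathcal D(\Pi)$, we get a triangle
$$t_S^{-1}X\to X\to X\otimes^{\mathbf L}_\Pi S\to\Sigma\, t_S^{-1}X .$$
The complex $\operatorname{RHom}_\Pi(X,S)$ is the $k$-dual of $X\otimes^{\mathbf L}_\Pi S$. When its cohomology is finite-dimensional in each degree, for instance when $X$ is perfect, the third term is therefore $\operatorname{Hom}_k(\operatorname{RHom}_\Pi(X,S),S)$, as written in [W]. For an infinite direct sum of copies of $e_v\Pi$, that double dual is too large, and the tensor product must be used.
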